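# A short proof of the fluctuation theorem for thermally driven harmonic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakšić, Pillet and Shirikyan proved a global Gallavotti–Cohen theorem for the entropy production of a harmonic network, and a global large deviation principle (LDP) for its perturbations by quadratic boundary terms. We give a short, self-contained proof under the same hypotheses. Time reversal acts on the driving noise as a linear involution. This expresses the entropy production through the eigenvalues of a compressed Fourier multiplier, and the fluctuation theorem follows from Jensen's inequality. Boundary terms are handled by concatenating trajectories and splitting off one Gaussian coordinate.

## 1. The theorem

Write $X[y]=\langle y,Xy\rangle$, and $1$ for identity operators. As in [JPS], consider the equation $dx=Ax\,ds+Q\,dw$ in $\mathbb R^n$, where $w$ is a Wiener process in $\mathbb R^m$. We assume that $(A,Q)$ is controllable and that, for a temperature matrix $\vartheta$, a time reversal $\theta$ and a sign $\sigma$,

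$$
\begin{gathered}
A+A^*=-Q\vartheta^{-1}Q^*,\quad \vartheta>0,\quad Q^*Q>0,\quad [\vartheta,Q^*Q]=0,\\
\theta=\theta^*=\theta^{-1},\quad \theta A\theta=A^*,\quad \theta Q=\sigma Q .
\end{gathered}\tag{1}
$$

If $A^*z=\lambda z$ with $z\neq0$, then $Q^*z\ne0$ by controllability, so $\operatorname{Re}\lambda<0$ by (1). Thus $A$ is stable. The invariant law $\mu$ is the centred Gaussian with covariance $M=\int_0^\infty e^{sA}QQ^*e^{sA^*}ds>0$.

Put $C=\vartheta^{-1}Q^*$ and $\tilde M=\theta M\theta$. Choose a symmetric $\beta$ with $Q^*\beta=C$, for example $\beta=Q(Q^*Q)^{-1}C$, and put $\Sigma=\frac12[A-A^*,\beta]$. The entropy dissipated in the reservoirs is

$$
\begin{aligned}
\mathfrak S^t&=-\int_0^tCx\cdot dw+\frac12\int_0^t|Cx|^2ds-\frac t2\operatorname{tr}QC\\
&=-\frac12\int_0^t\Sigma[x]\,ds-\frac12\beta[x(t)]+\frac12\beta[x(0)],
\end{aligned}
$$

by Itô's formula. We use the second expression, which makes sense for every continuous path. The mean rate is $\mathrm{ep}=t^{-1}\mathbb E_\mu\mathfrak S^t=-\frac12\operatorname{tr}\Sigma M$. Define

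$$
S^t=\mathfrak S^t+\tfrac12\tilde M^{-1}[x(t)]-\tfrac12M^{-1}[x(0)],\qquad
E(\omega)=Q^*(A^*-i\omega)^{-1}\Sigma(A+i\omega)^{-1}Q .
$$

Let $\mathcal I=\{\alpha\in\mathbb R: 1-\alpha E(\omega)>0\text{ for all }\omega\in\mathbb R\}$, and set

$$
e(\alpha)=-\frac1{4\pi}\int_{\mathbb R}\log\det(1-\alpha E(\omega))\,d\omega\quad(\alpha\in\bar{\mathcal I}),\qquad e(\alpha)=+\infty\quad(\alpha\notin\bar{\mathcal I}).
$$

We state the main result of [JPS] in three parts. See Theorems 3.13, 3.20, 3.28 and Propositions 3.18, 3.22 there.

**Theorem 1 (fluctuation theorem).**

(a) The stationary law $\mathbb P_\mu^t$ of $(x(s))_{s\in[0,t]}$ is equivalent to the law $\tilde{\mathbb P}_\mu^t$ of $(\theta x(t-s))_{s\in[0,t]}$, and $S^t=\log(d\mathbb P^t_\mu/d\tilde{\mathbb P}^t_\mu)$.

(b) $\mathcal I=(\frac12-\kappa_c,\frac12+\kappa_c)$ with $\frac12<\kappa_c\le\infty$. The function $e$ is finite and continuous on $\bar{\mathcal I}$, and extends analytically to $\mathcal I\cup(\mathbb C\setminus\mathbb R)$. It satisfies $e(1-\alpha)=e(\alpha)$ and $e'(0)=-\mathrm{ep}$. Exactly one of the following holds:

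- $\mathrm{ep}=0$, $\kappa_c=\infty$ and $e\equiv0$;
- $\mathrm{ep}>0$, $\kappa_c<\infty$, $e''>0$ on $\mathcal I$, and $e'(\alpha)\to\pm\infty$ as $\alpha\to\frac12\pm\kappa_c$.

(c) $t^{-1}\log\mathbb E_\mu e^{-\alpha S^t}\to e(\alpha)$ as $t\to\infty$ for every real $\alpha$, including $\frac12\pm\kappa_c$.

(d) Under $\mathbb P_\mu$, $S^t/t$ satisfies the LDP on $\mathbb R$ with rate $I(s)=\sup_\alpha(-\alpha s-e(\alpha))$, and $I(-s)=I(s)+s$.

Next put $A_\alpha=A+\alpha QC$ and $C_\alpha=\alpha(1-\alpha)C^*C$, and define

$$
\mathcal R_\alpha(X)=XQQ^*X-XA_\alpha-A_\alpha^*X-C_\alpha,\qquad
K_\alpha=\begin{pmatrix}-A_\alpha&QQ^*\\ C_\alpha&A_\alpha^*\end{pmatrix}.
$$

**Theorem 2 (matrix formulas).** For $\alpha\in\bar{\mathcal I}$, the equation $\mathcal R_\alpha(X)=0$ has a largest symmetric solution $X_\alpha$. It is concave and continuous in $\alpha$, with $X_0=0$ and $X_1=\tilde M^{-1}$. Counting algebraic multiplicities,

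$$
e(\alpha)=\tfrac14\operatorname{tr}QC-\tfrac14\sum_{\lambda\in\operatorname{sp}K_\alpha}|\operatorname{Re}\lambda| .
$$

For $\alpha\in\mathcal I$, the graph of $X_\alpha$ is the spectral subspace of $K_\alpha$ for the right half-plane, and $e(\alpha)=\frac12\operatorname{tr}(\alpha QC-QQ^*X_\alpha)$.

Finally, let $F,G$ be symmetric matrices. Let the initial law $\nu$ be Gaussian, with any mean $a$ and any covariance $N\ge0$. Let $\hat N$ be the inverse of $N$ on its range. Put

$$
\xi_t=S^t+\tfrac12F[x(t)]-\tfrac12G[x(0)],\qquad g_t(\alpha)=t^{-1}\log\mathbb E_\nu e^{-\alpha\xi_t}.
$$

For $\alpha\in\bar{\mathcal I}$, define a form on $\operatorname{Ran}N\oplus\mathbb R^n$ by

$$
B_\alpha[y,z]=\hat N[y]+\big(X_\alpha-\alpha(G+M^{-1})\big)[y]+\big(\theta X_{1-\alpha}\theta+\alpha(F+\tilde M^{-1})\big)[z].
$$

**Theorem 3 (boundary terms).**

(a) $\mathcal I_\infty=\{\alpha\in\bar{\mathcal I}:B_\alpha>0\}$ is a relatively open subinterval of $\bar{\mathcal I}$, with endpoints $\alpha_-<0<\alpha_+$. On it, $g_t\to e$. If $\alpha\notin[\alpha_-,\alpha_+]$, then $g_t(\alpha)=+\infty$ for all large $t$.

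(b) Under $\mathbb P_\nu$, $\xi_t/t$ satisfies the LDP on $\mathbb R$ with rate $J(s)=\sup_{\alpha_-<\alpha<\alpha_+}(-\alpha s-e(\alpha))$.

(c) The law of $(\xi_t-\mathbb E_\nu\xi_t)/\sqrt t$ converges weakly to $\mathcal N(0,e''(0))$. If $\mathrm{ep}>0$, it converges in total variation.

## 2. Earlier work and what is new

To my knowledge, the only previous proof in this generality is that of [JPS]. Damak, Hammami and Pillet [DHP] apply the same method to vector heat fluxes. Other rigorous results assume a normal drift [BCX], uniformly nondegenerate noise [Ge], or discrete time with nondegenerate noise [ZS]. They do not cover harmonic networks. Frequency-integral formulas for heat transfer appeared earlier in the physics literature, for example in [SD].

The contribution here is the proof. It replaces the main steps of [JPS] as follows.

| Step | In [JPS] | Here |
|---|---|---|
| Identify $S^t$ | Time reversal of diffusions, Girsanov's theorem, and approximations to verify a martingale property | A covariance computation |
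| Steepness | Analytic perturbation theory | Lipschitz continuity of an eigenvalue |
| Limit on $\bar{\mathcal I}$ | A second Girsanov transformation and a twelve-part proposition on Riccati equations | The identity (7) and Jensen's inequality |
| Decouple $x(0)$ and $x(t)$ | Differential Riccati equations and the gap between extremal solutions | One concatenation inequality |
| Affine parts of $J$ | Time-dependent tilting and small-ball estimates | One Gaussian coordinate |

Theorem 1 is proved without any Riccati equation. Theorems 2 and 3 import no Riccati theory.

Several ingredients are known, and I reprove them in the form needed. The trace inequality (10) is due to Berezin [B] and Laptev–Safarov [LS]. Confinement of the eigenvalues of a likelihood ratio is familiar for scalar stationary Gaussian sequences [BGR, BGL]. So is the link between extreme eigenvalues and affine parts of rate functions [BD, BGR]. The variational description of $X_\alpha$ is due to Willems [W]. The factorization (5), the convexity argument (11) and the idea of integrating over the two endpoints occur in [JPS].

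Besides basic analysis and probability, we use two textbook facts.

**Gaussian integration.** Let $x$ be a Gaussian vector in a Hilbert space, with mean $\bar x$ and covariance $\mathcal K$. Let $L$ be bounded and symmetric. Diagonalize the trace class operator $\mathcal K^{1/2}L\mathcal K^{1/2}$, with eigenvalues $\lambda_k$, and let $b_k$ be the coordinates of $\mathcal K^{1/2}L\bar x$. Then $\frac12L[x]$ has the law of

$$Y=\tfrac12L[\bar x]+\sum_k\left(\tfrac12\lambda_k\zeta_k^2+b_k\zeta_k\right),$$

with independent standard normal $\zeta_k$. If all $1+\alpha\lambda_k>0$, then

$$
\log\mathbb Ee^{-\alpha Y}=-\frac\alpha2L[\bar x]+\frac12\sum_k\Big(\frac{\alpha^2b_k^2}{1+\alpha\lambda_k}-\log(1+\alpha\lambda_k)\Big).\tag{2}
$$

Otherwise the expectation is infinite. When $b=0$, tilting by $e^{-\alpha Y}$ just changes the variance of $\zeta_k$ to $(1+\alpha\lambda_k)^{-1}$. Both $S^t$ and $\xi_t$ are bounded quadratic forms on $\mathcal X=L^2([0,t],ds+\delta_0+\delta_t;\mathbb R^n)$.

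**Local Gärtner–Ellis theorem** [DZ, §2.3]. Suppose that $t^{-1}\log\mathbb Ee^{-\alpha Y_t}\to e(\alpha)$ on an open interval $O\ni0$ where $e$ is differentiable. Then $Y_t/t$ obeys the large deviation upper bound with rate $\sup_{\alpha\in O}(-\alpha s-e(\alpha))$. Moreover, for $\alpha\in O$, $s=-e'(\alpha)$ and $\epsilon>0$,

$$\liminf_{t\to\infty} t^{-1}\log\mathbb P(|Y_t/t-s|<\epsilon)\ge\alpha s+e(\alpha).$$

## 3. Proof of Theorem 1

### 3.1 Time reversal acts on the noise

A *trajectory* is a triple $(x,u,v)$ of functions on an interval, with $u\in L^2$, such that

$$\dot x=Ax+Qu,\qquad v=u-Cx .$$

By (1), we also have $\dot x=-A^*x+Qv$ and $C\theta=\sigma C$. Therefore

$$
s\mapsto(\theta x,-\sigma v,-\sigma u)(t-s)\quad\text{is again a trajectory.}\tag{3}
$$

Averaging the two equations for $\dot x$ and using $Q^*\beta x=u-v$ gives

$$
|v|^2-|u|^2=-\Sigma[x]-\frac d{ds}\beta[x].\tag{4}
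$$

Each $u\in L^2(\mathbb R;\mathbb R^m)$ drives a unique square-integrable trajectory, $x_u(s)=\int_{-\infty}^se^{(s-s')A}Qu(s')\,ds'$. The map $U:u\mapsto v$ is a Fourier multiplier. On a complex plane wave $u=e^{-i\omega s}u_0$ we have $x=-(A+i\omega)^{-1}Qu$, so the symbol is $U(\omega)=1+C(A+i\omega)^{-1}Q$. Since $\beta[x]$ is constant on such a wave, (4) gives

$$
H(\omega):=U(\omega)^*U(\omega)=1-E(\omega).\tag{5}
$$

Fix $t>0$ and define $Ru=-\sigma(Uu)(t-\cdot)$. By (3), $x_{Ru}=\theta x_u(t-\cdot)$ and $R^2=1$. Hence $R^*R=H$ and $RR^*=H^{-1}$.

In terms of symbols, $R^2=1$ says that $U(\omega)^{-1}=U(-\omega)=\overline{U(\omega)}$. Thus $H(\omega)^{-1}=\overline{U(\omega)U(\omega)^*}$ has the same eigenvalues as $H(\omega)$, and $\det H(\omega)=1$. Put $h=\max_\omega\|H(\omega)\|\ge1$. The maximum exists because $E(\omega)=O(\omega^{-2})$. All eigenvalues of the matrices $H(\omega)^{\pm1}$ lie in $[1/h,h]$, and both bounds are attained.

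### 3.2 The compression identity and part (a)

Let $\mathcal H_t$ be the orthogonal complement of $\{u:x_u=0\text{ on }[0,t]\}$, and let $P$ be the orthogonal projection onto $\mathcal H_t$. Define $\ell_{s,y}$ by $\langle\ell_{s,y},u\rangle=y\cdot x_u(s)$. It belongs to $\mathcal H_t$ when $s\in[0,t]$.

Since $Q$ is injective, $x_u$ vanishes on $[0,t]$ exactly when $x_u(0)=0$ and $u=0$ on $[0,t]$. Hence

$$\mathcal H_t=\mathcal H_0\oplus L^2([0,t];\mathbb R^m),\qquad \mathcal H_0=\{\ell_{0,y}:y\in\mathbb R^n\}.$$

In particular, $\mathcal H_t$ parametrizes the trajectories on $[0,t]$. For $u=\ell_{0,y}$ we have $\|u\|^2=M[y]$ and $x_u(0)=My$. It follows that, for every $u$,

$$
\|Pu\|^2=M^{-1}[x_u(0)]+\int_0^t|u|^2,\qquad
\|PRu\|^2=\tilde M^{-1}[x_u(t)]+\int_0^t|v|^2.\tag{6}
$$

A path vanishes on $[0,t]$ if and only if its reversal does. Thus $R$ preserves $\mathcal H_t^\perp$, which means $PR=PRP$. So $r=PR|_{\mathcal H_t}$ is an involution, and

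$$
\boxed{(r^*r)^{-1}=rr^*=PH^{-1}P\quad\text{on }\mathcal H_t.}\tag{7}
$$

On the other hand, (4) and (6) give

$$2S^t(x_u)=\|ru\|^2-\|u\|^2\qquad(u\in\mathcal H_t).$$

Realize the stationary process as $y\cdot x(s)=\int\ell_{s,y}\cdot dw$, with $w$ two-sided. For any orthonormal basis $(\phi_k)$ of $\mathcal H_t$, we then have $x=\sum_k\zeta_kx_{\phi_k}$ in mean square in $\mathcal X$. Here the $\zeta_k=\int\phi_k\cdot dw$ are independent standard normals. In particular $\sum_k\|x_{\phi_k}\|_{\mathcal X}^2<\infty$. So $u\mapsto x_u$ is Hilbert–Schmidt, and $r^*r-1$ is trace class.

Choose the basis so that $r^*r\phi_k=h_k\phi_k$. Then

$$
S^t=\frac12\sum_k(h_k-1)\zeta_k^2,\qquad\sum_k|h_k-1|<\infty.\tag{8}
$$

By (7), **every $h_k$ lies in $[1/h,h]$**. Since $r^*r$ is similar to its inverse $rr^*$, **the families $(h_k)$ and $(1/h_k)$ coincide up to order.**

Write $Z_t(\alpha)=\mathbb E_\mu e^{-\alpha S^t}$. Then $Z_t(1)=\prod_k h_k^{-1/2}=1$. Under the probability $e^{-S^t}\mathbb P_\mu$, the $\zeta_k$ have variances $1/h_k$. So $x$ is a centred Gaussian process on $[0,t]$ with covariance

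$$
\langle\ell_{s,y},H^{-1}\ell_{s',y'}\rangle=\langle R^*\ell_{s,y},R^*\ell_{s',y'}\rangle=\langle\ell_{t-s,\theta y},\ell_{t-s',\theta y'}\rangle .
$$

This is the covariance of the reversed process, which proves (a).

### 3.3 Part (b)

Since $1-\alpha E=1-\alpha+\alpha H$, the set $\mathcal I$ has the stated form, with $\kappa_c=\frac{h+1}{2(h-1)}$. The symmetry of $e$ follows from

$$\det(\alpha+(1-\alpha)H)=\det(\alpha H^{-1}+1-\alpha)=\det(1-\alpha+\alpha H).$$

For $\alpha\in\bar{\mathcal I}$, this determinant is a nonnegative rational function of $\omega$, equal to $1+O(\omega^{-2})$. Its logarithm is therefore integrable.

Let $\varepsilon_j(\omega)=O(\omega^{-2})$ be the eigenvalues of $E(\omega)$. On $\mathcal I$,

$$
e(\alpha)=-\sum_j\int\log(1-\alpha\varepsilon_j)\frac{d\omega}{4\pi},\qquad
e'(\alpha)=\sum_j\int\frac{\varepsilon_j}{1-\alpha\varepsilon_j}\frac{d\omega}{4\pi}.\tag{9}
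$$

This gives the analytic extension, and shows that $e''>0$ unless $E\equiv0$. By Plancherel's theorem, $e'(0)=\frac12\operatorname{tr}\Sigma M=-\mathrm{ep}$. If $E\equiv0$, the first alternative holds. Otherwise $h>1$, and strict convexity together with $e(0)=e(1)=0$ gives $\mathrm{ep}>0$.

In that case let $\alpha\uparrow\frac12+\kappa_c$ in (9), and apply monotone convergence separately to the positive and negative $\varepsilon_j$. The negative ones contribute bounded amounts. This shows that $e$ is continuous at the endpoint and that $\sum_j\int|\log(1-\alpha\varepsilon_j)|\,d\omega$ stays bounded.

At the endpoint, $1-\alpha\max_j\varepsilon_j(\omega)$ is a nonnegative Lipschitz function of $\omega$ with a zero. Its reciprocal is not integrable near that zero, so $e'\to+\infty$. Symmetry handles the other endpoint.

### 3.4 Parts (c) and (d)

Let $\alpha\in\mathcal I$ and $f(\lambda)=-\frac12\log(1-\alpha+\alpha\lambda)$. This function is smooth and convex on $[1/h,h]$. By (8),

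$$\log Z_t(\alpha)=\sum_kf(h_k)=\sum_kf(1/h_k).$$

By (7), the spectral measure of $H^{-1}$ in the vector $\phi_k$ has mean $1/h_k$ and variance $\|(1-P)H^{-1}\phi_k\|^2$. Apply Jensen's inequality and Taylor's formula to each of these measures, and sum over $k$:

$$
0\le\operatorname{tr}Pf(H^{-1})P-\log Z_t(\alpha)\le\tfrac12\max_{[1/h,h]}f''\cdot\|(1-P)H^{-1}P\|_{\rm HS}^2.\tag{10}
$$

We evaluate the trace and the norm using $\mathcal H_t=\mathcal H_0\oplus L^2[0,t]$.

The symbol $\psi(\omega)=f(H(\omega)^{-1})$ is bounded and integrable, with eigenvalues $-\frac12\log(1-\alpha\varepsilon_j)$. Its trace over $L^2[0,t]$ is $\frac t{2\pi}\int\operatorname{tr}\psi=te(\alpha)$. (Apply Plancherel's theorem to the square roots of its positive and negative parts.) The fixed $n$-dimensional space $\mathcal H_0$ consists of functions with bounded Fourier transforms. The trace over it is therefore $O(\int\|\psi\|)$, which is bounded uniformly in $\alpha\in\mathcal I$ by §3.3.

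The operator $H^{-1}-1$ is convolution with some $\rho\in L^2$. Also $1-P$ is dominated by the projection onto functions supported outside $[0,t]$. Hence

$$
\|(1-P)H^{-1}P\|_{\rm HS}^2\le nh^2+\int\min(|s|,t)\,\|\rho(s)\|_{\rm HS}^2\,ds=o(t).
$$

So (10) proves (c) on $\mathcal I$. Its left inequality also gives

$$\log Z_t(\alpha)\le te(\alpha)+c,$$

with $c$ independent of $\alpha$ and $t$. By Fatou's lemma, this upper bound holds on $\bar{\mathcal I}$.

For the remaining lower bounds, note that if convex functions $\varphi_t$ converge to $e$ near a point $\gamma\in\mathcal I$, then

$$
\liminf_{t\to\infty}\varphi_t(\alpha)\ge e(\gamma)+(\alpha-\gamma)e'(\gamma)\qquad(\alpha\in\mathbb R).\tag{11}
$$

Let $\gamma$ tend to an endpoint of $\mathcal I$. By (b), we get $\liminf\varphi_t(\alpha)\ge e(\alpha)$ at that endpoint and beyond it. Taking $\varphi_t=t^{-1}\log Z_t$ completes (c).

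Whenever $I(s)<\infty$, part (b) shows that $s=-e'(\alpha)$ for some $\alpha\in\mathcal I$. The Gärtner–Ellis theorem therefore gives the LDP. Substituting $1-\alpha$ for $\alpha$ gives $I(-s)=I(s)+s$. ∎

## 4. The two ends of the path, and Theorem 2

Fix $\alpha\in\bar{\mathcal I}$ and put $\delta=\min_\pm(1-\alpha+\alpha h^{\pm1})$. Then $\delta\ge0$, and $\delta>0$ if $\alpha\in\mathcal I$. Define the *cost* of a trajectory as $\int((1-\alpha)|u|^2+\alpha|v|^2)\,ds$. A trajectory from $0$ to $0$ extends by zero to $\mathbb R$, so by (5) its cost is

$$
(1-\alpha+\alpha H)[u]\ge\delta\|u\|^2.\tag{12}
$$

Let $V_t(y,z)$ be the infimum of the cost over trajectories from $y$ to $z$ in time $t$. Such trajectories exist by controllability.

**Lemma.** Under $Z_t(\alpha)^{-1}e^{-\alpha S^t}\mathbb P_\mu$, the pair $(x(0),x(t))$ is a nondegenerate centred Gaussian vector with inverse covariance

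$$
\Pi_t[y,z]=(1-\alpha)M^{-1}[y]+\alpha\tilde M^{-1}[z]+V_t(y,z).\tag{13}
$$

Moreover, $X_\alpha[y]:=\inf_tV_t(y,0)$ is a finite quadratic form, and

$$
V_t(y,z)\to X_\alpha[y]+X_{1-\alpha}[\theta z]\qquad(t\to\infty).\tag{14}
$$

*Proof.* Since $Z_t(\alpha)<\infty$, the operator $T=1-\alpha+\alpha r^*r$ is positive and invertible. By (8), it is the inverse covariance of the $\zeta_k$ under the tilted law. The map $\Lambda:u\mapsto(x_u(0),x_u(t))$ is onto, and the pair has covariance $\Lambda T^{-1}\Lambda^*$. By least squares, the inverse of this matrix is the form $\min\{T[u]:\Lambda u=(y,z)\}$. By (6), this is (13). In particular, $V_t$ is a quadratic form.

Resting at $0$ costs nothing, so $V_t(y,0)$ is nonincreasing in $t$. By (12), it is at least $-V_1(0,y)$. It therefore converges to a quadratic form $X_\alpha[y]$. Reversal (3) exchanges $|u|$ and $|v|$, so $V_t(0,z)\to X_{1-\alpha}[\theta z]$.

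Passing through $0$ at time $t/2$ gives, for both signs,

$$V_t(y,\pm z)\le V_{t/2}(y,0)+V_{t/2}(0,z).$$

Hence the cross term of $V_t(y,z)$ is bounded in absolute value by

$$V_{t/2}(y,0)-V_t(y,0)+V_{t/2}(0,z)-V_t(0,z),$$

which tends to $0$. ∎

**Proof of Theorem 2.** The function $\alpha\mapsto X_\alpha[y]$ is a finite-valued infimum of affine functions. It is thus concave and upper semicontinuous, hence continuous, on the interval $\bar{\mathcal I}$. At $\alpha=0$, stability of $A$ gives $\Pi_t\to M^{-1}\oplus M^{-1}$. By (13) and (14), $X_0=0$ and $X_1=\tilde M^{-1}$.

For symmetric $X$, put $\Gamma=Q^*X-\alpha C$ and $D=A-Q\Gamma$. Completing the square along a trajectory gives

$$
(1-\alpha)|u|^2+\alpha|v|^2+\frac d{ds}X[x]=|u+\Gamma x|^2-\mathcal R_\alpha(X)[x].\tag{15}
$$

Integrating along trajectories from $y$ to $0$ shows that every solution of $\mathcal R_\alpha(X)=0$ satisfies $X\le X_\alpha$.

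Now take $X=X_\alpha$. By concatenation, the left side of (15) has a nonnegative integral along every trajectory on a bounded interval. Choosing $u=-\Gamma x$ on a short interval gives $\mathcal R_\alpha(X)\le0$. So both terms on the right of (15) are nonnegative.

Take a minimizing sequence of trajectories from $y$ to $0$, extended by zero to $[0,\infty)$. The integrals of both terms tend to $0$. Since $\dot x=Dx+Q(u+\Gamma x)$, the paths converge locally uniformly to $e^{sD}y$. Hence $\mathcal R_\alpha(X)[e^{sD}y]=0$ for all $s\ge 0$ and $y$, so $\mathcal R_\alpha(X_\alpha)=0$.

If $\alpha\in\mathcal I$, precede these trajectories by a fixed one from $0$ to $y$. By (12), the controls, and hence the paths, are bounded in $L^2$. Fatou's lemma gives $e^{sD}y\in L^2(0,\infty)$, so $D$ is stable.

On plane waves, (15) reads $1-\alpha E=W^*W$ with $W=1-\Gamma(A+i\omega)^{-1}Q$. Therefore

$$\det(1-\alpha E(\omega))=\frac{|\det(D+i\omega)|^2}{|\det(A+i\omega)|^2}.$$

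The elementary integral $\mathrm{p.v.}\int\log(|\lambda+i\omega|^2/\omega^2)\,d\omega=2\pi|\operatorname{Re}\lambda|$ and the identity $\operatorname{tr}A=-\frac12\operatorname{tr}QC$ now give

$$e(\alpha)=\tfrac14\operatorname{tr}QC-\tfrac12\sum_{\lambda\in\operatorname{sp}D}|\operatorname{Re}\lambda|.$$

For stable $D$ the sum equals $-\operatorname{tr}D$, which gives the trace formula. Both assertions about $K_\alpha$ follow from

$$
\begin{pmatrix}1&0\\-X&1\end{pmatrix}K_\alpha\begin{pmatrix}1&0\\X&1\end{pmatrix}=\begin{pmatrix}-D&QQ^*\\0&D^*\end{pmatrix}.\qquad∎
$$

## 5. Proof of Theorem 3

### 5.1 Part (a)

The least eigenvalue of $B_\alpha$ is concave and continuous in $\alpha$, and positive at $0$. So $\mathcal I_\infty$ is an interval as stated, and $B_\alpha$ has a negative eigenvalue for $\alpha\in\bar{\mathcal I}\setminus[\alpha_-,\alpha_+]$.

Let $\alpha\in\bar{\mathcal I}$. Dividing the Gaussian density given by (13) by the density of $\mu$ shows that, for almost every starting point $y$,

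$$
\mathbb E_ye^{-\alpha\xi_t}=c_0Z_t(\alpha)\sqrt{\det\Pi_t}\int e^{-\frac12\left\{V_t(y,z)-\alpha(G+M^{-1})[y]+\alpha(F+\tilde M^{-1})[z]\right\}}dz ,
$$

where $c_0>0$ depends only on $M$. Each side is either identically infinite or continuous in $y$. For the left side this follows from (2), because the $\lambda_k$ do not depend on $y$. So the identity holds for every $y$, and we may integrate it against $\nu$ even if $\nu$ is degenerate.

We obtain a Gaussian integral over $\operatorname{Ran}N\oplus\mathbb R^n$. By (14), the coefficients of its exponent converge, and the quadratic part tends to $-\frac12B_\alpha$. The integral thus has a finite positive limit if $B_\alpha>0$. It is infinite for large $t$ if $B_\alpha$ has a negative eigenvalue.

The matrices $\Pi_t$ converge, so Theorem 1(c) gives $\limsup g_t\le e$ on $\mathcal I_\infty$. For $\alpha\in\mathcal I$, the matrices $\Pi_t^{-1}\le\delta^{-1}\Lambda\Lambda^*$ are also bounded, because $\Lambda\Lambda^*$ is the stationary covariance of $(x(0),x(t))$. Hence $g_t\to e$ on $\mathcal I_\infty\cap\mathcal I$. If $\mathcal I_\infty$ contains an endpoint of $\mathcal I$, then (11) supplies the lower bound there.

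Now represent $\xi_t$ under $\mathbb P_\nu$ as in (2), with $\lambda_k,b_k$ depending on $t$. The sum $\sum_kb_k^2$ is the variance of $\langle L\bar x,x\rangle_{\mathcal X}$. It is bounded in $t$, since $\bar x(s)=e^{sA}a$ decays exponentially and $x(s)$ has bounded covariance. Differentiating (2) gives

$$
g_t''(\alpha)=\frac1t\sum_k\Big(\frac{\lambda_k^2}{2(1+\alpha\lambda_k)^2}+\frac{b_k^2}{(1+\alpha\lambda_k)^3}\Big).\tag{16}
$$

For large $t$, the function $g_t$ is finite on a fixed neighbourhood of $0$, so the $\lambda_k$ are uniformly bounded. Hence $g_t''(\alpha)=g_t''(0)(1+O(|\alpha|))$ near $0$, uniformly for large $t$. Integrating twice,

$$
g_t(\alpha)-\alpha g_t'(0)=\tfrac12\alpha^2g_t''(0)\,(1+O(|\alpha|)).\tag{17}
$$

Add the identities for $\alpha$ and $-\alpha$, let $t\to\infty$, and then let $\alpha\to0$. This gives $g_t''(0)\to e''(0)$.

It remains to show that $g_t(\alpha)=\infty$ for large $t$ when $\alpha>\alpha_+$. The case $\alpha<\alpha_-$ is symmetric.

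If $\alpha_+<\frac12+\kappa_c$, we have shown this for $\alpha$ close to $\alpha_+$, and convexity gives the rest. If $\alpha_+=\frac12+\kappa_c$, suppose that $g_t(\alpha)<\infty$ along a sequence $t\to\infty$. Then $1+\gamma\lambda_k\ge1-\alpha_+/\alpha>0$ for $\gamma\in[0,\alpha_+]$. By (16), the $g_t''$ are uniformly bounded there. So $e''$ is bounded on $[0,\alpha_+)$, which contradicts $e'\to\infty$.

### 5.2 Part (b)

The Gärtner–Ellis theorem gives the upper bound. It also gives the lower bound at all points $-e'(\alpha)$ with $\alpha_-<\alpha<\alpha_+$. Let $s$ lie below all these points; the case above is symmetric. If $\alpha_+=\infty$, then $e\equiv0$ and $J(s)=\infty$, so there is nothing to prove.

Otherwise, by (a) and the finiteness criterion in (2), the least eigenvalue, say $\lambda_1$, tends to $-1/\alpha_+$. Split $\xi_t$ into independent parts:

$$\xi_t=\xi_t'+\eta_t,\qquad \eta_t=\tfrac12\lambda_1\zeta_1^2+b_1\zeta_1 .$$

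For $\alpha\in(\alpha_-,\alpha_+)$, the quantity $\log\mathbb Ee^{-\alpha\eta_t}$ stays bounded as $t\to\infty$. So the Gärtner–Ellis theorem applies to $\xi_t'$, with the same limit $e$.

Fix such an $\alpha$, and put $s_0=-e'(\alpha)>s$ and $q=\sqrt{2\alpha_+(s_0-s)}$. The event $q\sqrt t\le\zeta_1\le q\sqrt t+1$ has probability $e^{-tq^2/2+o(t)}$. On it, $\eta_t/t\to s-s_0$ uniformly. By independence, for every $\epsilon>0$,

$$
\liminf_{t\to\infty}t^{-1}\log\mathbb P_\nu(|\xi_t/t-s|<\epsilon)\ge\alpha s_0+e(\alpha)-\alpha_+(s_0-s).
$$

As $\alpha\uparrow\alpha_+$, the point $s_0$ is nonincreasing and stays above $s$. So the right side tends to $\alpha_+s+e(\alpha_+)\ge-J(s)$. This is the required lower bound.

### 5.3 Part (c)

Put $\tau=e''(0)$. Taking $\alpha=\gamma/\sqrt t$ in (17) shows that the Laplace transform of $(\xi_t-\mathbb E_\nu\xi_t)/\sqrt t$ tends to $e^{\tau\gamma^2/2}$. This proves weak convergence.

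Suppose $\mathrm{ep}>0$, so that $\tau>0$, and put $p_k=\lambda_k^2/t$. Then $\max_kp_k\to0$, and $\sum_kp_k\to2\tau$ by (16). For large $t$ we thus have $p_k\le\tau/4$ and $\sum_kp_k\ge\tau$. By Bernoulli's inequality, the modulus of the characteristic function at $\gamma$ is at most

$$\prod_k(1+\gamma^2p_k)^{-1/4}\le\prod_k(1+\gamma^2\tau/4)^{-p_k/\tau}\le(1+\gamma^2\tau/4)^{-1}.$$

Fourier inversion and dominated convergence give convergence of the densities. Scheffé's lemma then gives convergence in total variation. ∎

## 6. Extended fluctuation relations

Let $\mathrm{ep}>0$. The rate $J$ equals $I$ between $-e'(\alpha_+)$ and $-e'(\alpha_-)$. It equals $-\alpha_+s-e(\alpha_+)$ to the left of this interval and $-\alpha_-s-e(\alpha_-)$ to the right. This is the formula in [JPS, Theorem 3.28].

For $s>\max(e'(\alpha_+),-e'(\alpha_-))$, the symmetry of $e$ gives

$$J(-s)-J(s)-s=\int_{1-\alpha_-}^{\alpha_+}(s-e'(\gamma))\,d\gamma ,$$

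which has the sign of $\alpha_++\alpha_--1$. The inequality $J(-s)-J(s)<s$, stated as a consequence in that theorem, therefore needs the proviso $\alpha_++\alpha_-<1$. The case of equality is noted in [JPS] just after the theorem.

The proviso holds for the dissipated entropy $\mathfrak S^t$, which corresponds to $F=-\tilde M^{-1}$ and $G=-M^{-1}$. In that case

$$B_\alpha[y,z]=\hat N[y]+X_\alpha[y]+X_{1-\alpha}[\theta z].$$

Concavity, together with $X_0=0$ and $X_1>0$, shows that $B_\alpha>0$ on $[0,1)$ and that $B_1$ is singular. Hence $\alpha_+=1$ for every Gaussian initial law.

## References

- [B] F. A. Berezin, Convex operator functions, *Math. USSR-Sb.* 17 (1972), 269–277.
- [BCX] A. Budhiraja, Y. Chen, L. Xu, Large deviations of the entropy production rate for a class of Gaussian processes, arXiv:2004.08754.
- [BD] W. Bryc, A. Dembo, Large deviations for quadratic functionals of Gaussian processes, *J. Theoret. Probab.* 10 (1997), 307–332.
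- [BGL] B. Bercu, F. Gamboa, M. Lavielle, Sharp large deviations for Gaussian quadratic forms with applications, *ESAIM Probab. Stat.* 4 (2000), 1–24.
- [BGR] B. Bercu, F. Gamboa, A. Rouault, Large deviations for quadratic forms of stationary Gaussian processes, *Stochastic Process. Appl.* 71 (1997), 75–90.
- [DHP] M. Damak, M. Hammami, C.-A. Pillet, A detailed fluctuation theorem for heat fluxes in harmonic networks out of thermal equilibrium, arXiv:1905.03536.
- [DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
- [Ge] H. Ge, A full large-deviation principle for entropy production of diffusion processes on $\mathbb R^d$, arXiv:2612.06970.
- [JPS] V. Jakšić, C.-A. Pillet, A. Shirikyan, Entropic fluctuations in thermally driven harmonic networks, *J. Stat. Phys.* 166 (2017), 926–1015; arXiv:1606.01498.
- [LS] A. Laptev, Yu. Safarov, Szegő type limit theorems, *J. Funct. Anal.* 138 (1996), 544–559.
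- [SD] K. Saito, A. Dhar, Generating function formula of heat transfer in harmonic networks, arXiv:1012.0622.
- [W] J. C. Willems, Least squares stationary optimal control and the algebraic Riccati equation, *IEEE Trans. Automat. Control* 16 (1971), 621–634.
- [ZS] M. Zamparo, M. Semeraro, Large deviations for quadratic functionals of stable Gauss–Markov chains and entropy production, arXiv:2204.08059.
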